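\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\sf P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\tr}{\operatorname{tr}}
\title{\huge Universal Quick Search for Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
A search for rare events must divide its sampling budget between examining more sequences and examining each one longer. The right division depends on how rare the events are and how much they differ from normal ones, and neither is usually known. This paper determines the best reliability that is achievable without this knowledge. In every $d$-parameter exponential family, one procedure with a hard budget of $N$ samples finds a rare sequence with error probability at most $\exp\{-(1-o(1))N\epsilon\Delta^2/(c\log N)\}$. The bound holds simultaneously over the small prior probability $\epsilon$ and over both distributions, whose standardized distance is $\Delta$. The constant is $c=\E(\chi^2_d-d)^+$, or $c=1/\sqrt{2\pi e}$ for one-sided alternatives, and no procedure does better. The one-sided result extends to arbitrary populations of bounded sequences, which settles an open question on infinite-armed bandits. The logarithm is paid only once: when many more than $\log N$ weak rare events are sought, ignorance of the model costs nothing to first order.
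\end{abstract}

\section{Introduction}

Many screening tasks consist of finding a few exceptional sources in a very large collection. Examples are a vacant radio channel, a compromised host, a skilled crowd worker, or a good configuration of a learning algorithm. Each source can be examined only through noisy samples, and the total number of samples is limited.

Tajer and Poor \cite{TP} formulated this task as \emph{quick search}. There are sequences $\mathcal X^i=\{X^i_1,X^i_2,\dots\}$, each consisting of independent samples and obeying one of two hypotheses,
\begin{equation}\label{eq:H}
{\sf H}_0:\ X^i_j\sim F_0\ \ (\text{normal}),\qquad\qquad {\sf H}_1:\ X^i_j\sim F_1\ \ (\text{rare}).
\end{equation}
Each sequence is rare with a small probability $\epsilon$. An observer with a \emph{hard} budget of $N$ samples must return $T$ sequences, all of them rare. Tajer and Poor optimized a class of refinement procedures for Gaussian mean and variance models, and they posed the design of optimal sampling in general as an open problem.

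In the applications, the rare distribution is the part of the model about which least is known. This affects the sampling itself. Strong and very rare signals call for a brief look at many sequences, while weak and less rare signals call for a long look at few. We ask how reliable a single procedure can be when it has to serve all these cases, and which procedure is best.

\subsection{Related Literature}

When the model is known and the constraint is on the expected number of samples, the optimal search for one rare sequence is a CUSUM test \cite{LPXG}. For weak signals at standardized distance $\Delta$ it uses on the order of $1/(\epsilon\Delta^2)$ samples \cite{MTN,CK}. Search with an unknown target distribution among a fixed number of sequences is studied in \cite{NV}.

Jamieson, Haas and Recht \cite{JHR} treated the rare-event problem with all parameters unknown, for observations in $[0,1]$ whose means differ by $g$. With $H=1/(\epsilon g^2)$, their procedure has error probability $\delta$ and uses $O(H\log H\cdot\log(\delta^{-1}\log H))$ samples on average. Their lower bound is of order $H$.

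The closest result under a hard budget is due to de Heide, Cheshire, M\'enard and Carpentier \cite{dH}. Suppose that a fraction $p$ of the sequences has the largest mean and that all other means are smaller by at least $g$. Without knowing $p$ or $g$, they achieve the error probability
\begin{equation}\label{eq:dH}
2\log N\cdot\exp\{-\kappa Npg^2/\log N\},\qquad \kappa=\log(4/3)/19200 .
\end{equation}
Their lower bound has no logarithm in the exponent, and they ask whether the logarithm is necessary. Other procedures that adapt to the population are also analyzed up to logarithmic factors \cite{Hyperband,KSJ,Zhao}. Gong and Sellke \cite{GS} obtain a sharp exponent of order $N/\log^2N$ for a fixed population without a gap and a given target. Their exponent does not depend on the frequency of good sequences, so it describes a different regime. For finitely many arms, the cost of dividing confidence among scales is determined up to constants in \cite{AKL}.

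Several ideas below come from elsewhere. Equal budgets on all geometric scales are used in Successive Rejects \cite{ABM} and Sequential Halving \cite{KKS}, and new candidates are injected between halving rounds in \cite{dH}. Our index adapts the envelope and reverse-martingale constructions for Bernoulli factories \cite{NP,LKPR}. The special role of the boundary $\sqrt t$ for Brownian exit times is classical \cite{Breiman,Shepp}. The results are analogous to the logarithmic cost of universal restarts \cite{LSZ} and to the redundancy theorem of universal coding \cite{Rissanen}.

\subsection{Contributions}

We determine the cost of not knowing the model, including its constant, over all adaptive procedures. Two tools make this possible.

The first is a \emph{distribution-free index} built from a $U$-statistic. Under this index, a normal sequence survives $t$ samples with probability about $c/t$. A sequence at distance $\Delta$ survives forever with probability exactly proportional to $\Delta^2$, for every $\Delta$ at once.

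The second is a \emph{Kraft inequality for stopping times}. It bounds the integral of the survival probability over all signal strengths by the expected number of samples spent on a normal sequence. Its constant is the same $c$.

\subsection{Summary of Results}

Put $\Lambda=N\epsilon\Delta^2/(c\log N)$. One procedure, which knows none of $\epsilon,F_0,F_1$, finds a rare sequence with error probability at most $e^{-(1-o(1))\Lambda}$ (Theorem~\ref{th:two}). This holds from constant error probabilities down to exponentially small ones. No procedure improves the constant uniformly, even if it is told $F_0$ and $\epsilon$ (Theorem~\ref{th:conv} and Corollary~\ref{cor:minimax}).

The one-sided guarantee does not need the dichotomy \eqref{eq:H}, and it holds for every population of distributions on $[0,1]$ (Theorem~\ref{th:pop}). In particular, the logarithm in \eqref{eq:dH} is necessary, and the best constant for small $p$ is
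\[
\kappa=4\sqrt{2\pi e}\approx16.53
\]
(Corollary~\ref{cor:bandit}). Finally, for weak signals, $T$ rare sequences can be found with error probability $\delta$ from
\[
N=(1+o(1))\,\frac{2T+c\log N\,\log(1/\delta)}{\epsilon\Delta^2}
\]
samples (Theorem~\ref{th:many}). The first term is needed for reliable search even when the model is known, and the second cannot be reduced when it is unknown.

\section{Problem Statement}

\subsection{Sampling Model}

There are $n\ge N$ sequences, each independently rare with probability $\epsilon$. A \emph{procedure} takes at most $N$ samples, one at a time. It chooses the next sequence as a possibly randomized function of the past, and it may return to earlier sequences. It then outputs $T$ sequences. The probability that the output contains a normal sequence is denoted by $\PP_N$. Until Section~\ref{sec:many} we take $T=1$. Logarithms are natural.

Fix a feature map $\phi$ with values in $\R^d$. Let $m_k$ be its mean under $F_k$, let $\Sigma_0$ be its covariance under $F_0$, and put
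\[
\Delta^2=(m_1-m_0)^{\sf T}\Sigma_0^{-1}(m_1-m_0).
\]
In the \emph{signed} case, $d=1$ and it is known that $m_1>m_0$, and we write $\|y\|=y^+$. In the \emph{unsigned} case nothing is known about the direction, and $\|y\|=|y|$ is the Euclidean norm. In both cases $\|\cdot\|$ is subadditive and $1$-Lipschitz. With $Z\sim\mathcal N(0,I_d)$, define
\begin{equation}\label{eq:c}
c=\E\big(\|Z\|^2-d\big)^+=
\begin{cases}
1/\sqrt{2\pi e} & \text{(signed)},\\[2pt]
2(d/2)^{d/2}e^{-d/2}/\Gamma(d/2) & \text{(unsigned)}.
\end{cases}
\end{equation}
The unsigned constant is asymptotic to $\sqrt{d/\pi}$ for large $d$. We consider two classes of pairs $(F_0,F_1)$.
\begin{enumerate}
\item \textbf{Bounded features, $\C_B$:} all pairs for which $|\phi|\le B$ and $\Sigma_0\succeq B^{-2}I$.
\item \textbf{Exponential family, $\C_\K$:} $F_k=F_{\theta_k}$ with $\theta_0,\theta_1\in\K$, where $dF_\theta=e^{\theta\cdot\phi-A(\theta)}d\nu$ is a minimal family. The set $\K$ is compact and convex, has nonempty interior, and lies in the interior of the natural parameter space.
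\end{enumerate}
The two Gaussian problems of \cite{TP} are signed exponential families. For means $\mu_0>\mu_1$ we have $\Delta=\mu_0-\mu_1$, and for variances $A_0>A_1$ we have $\Delta=(1-A_1/A_0)/\sqrt2$. The distributions on $d+1$ letters form an unsigned family, in which $\Delta^2=\chi^2(F_1\|F_0)$.

\subsection{Optimal Sampling}

The natural unit for the error exponent is $N\epsilon\Delta^2$. We therefore define the \emph{universal reliability} of an exponential family as
\begin{equation}\label{eq:E}
\mathcal E_N=\sup_{\text{procedures}}\ \inf\left\{\frac{-\log\PP_N}{N\epsilon\Delta^2}\ :\ (F_0,F_1)\in\C_\K,\ \ \epsilon\le\frac1{\log N},\ \ N\epsilon\Delta^2\ge\log N\right\}.
\end{equation}
The second restriction says that the events are rare. The third excludes instances in which the exponent is negligible. Our aim is to find the asymptotic value of $\mathcal E_N$ and a procedure that attains it.

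\section{Preliminaries}

For a sample $y=(y_1,\dots,y_t)$, let $y^{-j}$ be the sample with $y_j$ removed.

\begin{definition}[Envelope]
An envelope is a family of symmetric measurable functions $f^x_t$ of $t$ samples, for $t\ge2$ and $x\in[0,1)$, with values in $[0,1]$. It is nonincreasing and right-continuous in $x$, and it satisfies
\begin{equation}\label{eq:loo}
f_t^x(y)\le\frac1t\sum_{j=1}^tf^x_{t-1}(y^{-j})\qquad(t\ge3).
\end{equation}
\end{definition}

\begin{lemma}[Index]\label{lm:index}
For every envelope there is a randomized rule that computes $I_t\in[0,1]$ from the first $t$ samples, such that $I_2\ge I_3\ge\cdots$ and
\[
\P(I_t>x)=\E f^x_t(X_1,\dots,X_t)\qquad(0\le x<1)
\]
for every i.i.d.\ sequence. The rule does not depend on the distribution of the samples.
\end{lemma}
\begin{proof} See Appendix~\ref{app:index}. \end{proof}

Our envelopes are built from the statistic
\begin{equation}\label{eq:f}
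f_t(y)=\frac{\big(\|\sum_jy_j\|^2-\sum_j|y_j|^2\big)^+}{t(t-1)},\qquad y_j\in\R^d .
\end{equation}
In the signed case it is positive exactly when the sample mean exceeds its standard error. For a covariance matrix $\Sigma$, put $c(\Sigma)=\E(\|\Sigma^{1/2}Z\|^2-\tr\Sigma)^+$. This function is continuous, $c(\Sigma)\le\tr\Sigma$, and $c(I)=c$.

\begin{lemma}[Survival Probabilities]\label{lm:surv}
The functions $f_t$ satisfy \eqref{eq:loo}, and $f_t\le B^2$ when all $|y_j|\le B$. Let $Y_1,Y_2,\dots$ be i.i.d.\ with $|Y_j|\le B$, mean $\mu$ and covariance $\Sigma$. Then
\begin{equation}\label{eq:yield}
\lim_{t\to\infty}\E f_t(Y_1,\dots,Y_t)=\|\mu\|^2 .
\end{equation}
For every $\eta>0$ there are $t_0$ and $C$, depending only on $(\eta,B,d)$, such that
\begin{equation}\label{eq:cost}
\E f_t(Y_1,\dots,Y_t)\le\frac{c(\Sigma)+\eta}{t}+C\|\mu\|^2\qquad(t\ge t_0).
\end{equation}
\end{lemma}
\begin{proof} See Appendix~\ref{app:surv}. \end{proof}

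These two formulas explain the main result. Up to a common normalization, following $J$ sequences costs about $Jc\log N$ samples and leaves about $J\epsilon\Delta^2$ rare survivors. A budget of $N$ therefore yields about $\Lambda$ rare survivors, and the probability that there are none is about $e^{-\Lambda}$.

\section{Optimal Sampling}

\subsection{Refinement and Detection}\label{sec:proc}

Suppose that each sequence has an index as in Lemma~\ref{lm:index}. Suppose also that it has a real \emph{score}, which is a function of its distribution and can be estimated from samples. Fix $\eta\in(0,1/20)$, $\gamma>0$ and an integer $t_0\ge2$, and put
\[
J=\left\lfloor\frac{(1-7\eta)N}{\gamma\log N}\right\rfloor,\qquad
q_t=\left\lfloor\frac{(1+4\eta)\gamma J}{t}\right\rfloor,\qquad
M_j=\left\lfloor\frac{\eta N}{2^{j+3}\log N}\right\rfloor .
\]
The procedure has two actions.
\begin{enumerate}
\item[$\rm A_1$] \textbf{(Refinement).} Take $t_0$ samples from each of $J$ sequences. For $t=t_0,t_0+1,\dots$, keep the $q_t$ remaining sequences with the largest index $I_t$, or all of them if there are fewer. Take one more sample from each kept sequence. Stop when $q_t=0$. Let $P_j$ be the set kept at the first $t\ge t_0$ with $q_t\le2^j$.
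\item[$\rm A_2$] \textbf{(Detection).} Start with $V_{j}=\emptyset$ for $j=\lfloor\log_2N\rfloor+1$. For $j=\lfloor\log_2N\rfloor,\dots,0$, take $M_j$ new samples from each sequence in $V_{j+1}\cup P_{j+1}$ and estimate its score from these samples alone. Let $V_j$ consist of the $2^j$ sequences with the largest estimates, or all of them if there are fewer. Output the member of $V_0$.
\end{enumerate}
Ties, and rounds with $M_j=0$, are resolved arbitrarily. For large $N$, action $\rm A_1$ uses at most $Jt_0+(1+4\eta)\gamma J\log N\le(1-2\eta)N$ samples. Action $\rm A_2$ has at most $2\log N$ rounds and uses at most $\eta N$ samples. The budget is thus met on every sample path, with $\eta N$ samples to spare.

\begin{lemma}[Refinement and Detection Performance]\label{lm:perf}
Fix $\eta,\gamma,t_0,d$ and $C_0,b_0,\lambda_0>0$. There are $R_0,K,N_0$ with the following property. Let $N\ge N_0$, and let the distributions of the sequences be i.i.d. Suppose that numbers $x\in[0,1)$, $y$ and $R\le R_0$, with $JR\ge\lambda_0$, satisfy:
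\begin{enumerate}
\item[(a)] $\P(I_t>x)\le(1+\eta)\gamma/t+C_0R$ for all $t\ge t_0$;
\item[(b)] $\P(\text{the score is at least $y$, and $I_t>x$ for all $t$})\ge R$;
\item[(c)] given the distribution of a sequence, an estimate from $M$ samples differs from the score by more than $\rho$ with probability at most $2d\,e^{-M\rho^2/b_0}$.
\end{enumerate}
Then, with probability at least $1-e^{-(1-2\eta)JR}$, the output has score at least $y-K\sqrt R\log(2+JR)$. If no score lies in $[y-K\sqrt R,\,y)$, then with the same probability the output has score at least $y$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:perf}. \end{proof}

\subsection{Two Unknown Distributions}

The spare samples are used to standardize the features, and the index is then built from \eqref{eq:f}.

\begin{theorem}[Achievability]\label{th:two}
Fix a class $\C_B$ or $\C_\K$, and fix $\eta,\Lambda_0>0$. There are $\epsilon_0,N_0>0$ and a procedure, depending only on $N$, $\eta$ and the class, such that
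\[
\PP_N\le e^{-(1-\eta)\Lambda},\qquad \Lambda=\frac{N\epsilon\Delta^2}{c\log N},
\]
for all $N\ge N_0$, all $\epsilon\le\epsilon_0$ and all pairs in the class with $\Lambda\ge\Lambda_0$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:two}. \end{proof}

The procedure opens at most $\eta N+o(N)$ sequences. It therefore also applies to the budgets $N=Sn$ with fixed $S$ that are considered in \cite{TP}. In their Gaussian mean problem, with the means in a bounded interval, it is reliable as soon as $(\mu_0-\mu_1)^2\gg\log n/(n\epsilon)$. The procedures of \cite{TP} require $(\mu_0-\mu_1)^2$ to be of order $\log n$.

\subsection{Arbitrary Populations}

We now drop the dichotomy \eqref{eq:H}. The distributions of the sequences are drawn independently from an unknown \emph{population} of distributions on $[0,1]$, each with variance at most $\sigma^2$. One may always take $\sigma^2=1/4$. Let $\mu$ be the mean of a randomly drawn distribution, and let $\mu_{\rm out}$ be the mean of the output sequence. With $c=1/\sqrt{2\pi e}$, define
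\[
R(x)=\E\big[(\mu-x)^+\big]^2,\qquad \Lambda(x)=\frac{NR(x)}{\sigma^2c\log N},
\]
where the square is inside the expectation.

\begin{theorem}[Arbitrary Populations]\label{th:pop}
Fix $\sigma^2,\eta,\Lambda_0>0$. There are $K,p_0,N_0>0$ and a procedure, depending only on $(N,\sigma^2,\eta)$, such that the following hold for all $N\ge N_0$ and every population.
\begin{enumerate}
\item[(i)] For every $x\in[0,1)$ with $\Lambda(x)\ge\Lambda_0$,
\[
\P\Big(\mu_{\rm out}<x-K\sqrt{R(x)}\,\log(2+\Lambda(x))\Big)\le e^{-(1-\eta)\Lambda(x)} .
\]
\item[(ii)] Suppose that $\mu=\mu^*$ with probability $p$ and $\mu\le\mu^*-g$ otherwise. If $\Lambda'=N\min(p,p_0)g^2/(\sigma^2c\log N)$ is at least $\Lambda_0$, then $\P(\mu_{\rm out}\ne\mu^*)\le e^{-(1-\eta)\Lambda'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the signed statistic and put $f^x_t=f_t(X_1-x,\dots,X_t-x)$. Let $S=\sum_jX_j$. Where $S>tx$, the function $(S-tx)^2-\sum_j(X_j-x)^2$ has derivative $-2(t-1)(S-tx)<0$ in $x$. Elsewhere $f_t^x=0$. So $f^x_t$ is continuous and nonincreasing in $x$, and it is an envelope by Lemma~\ref{lm:surv}.

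Let the score be the mean, estimated by the sample mean, and let $\gamma=\sigma^2c$. Averaging \eqref{eq:cost} over the population gives condition (a) of Lemma~\ref{lm:perf}, with $R=R(x)$ and with $t_0,C_0$ independent of $x$. By \eqref{eq:yield}, a sequence with mean $\mu$ keeps $I_t>x$ forever with probability $[(\mu-x)^+]^2$. This gives (b) with $y=x$. Condition (c) is Hoeffding's inequality.

For large $N$ we have $(1-8\eta)\Lambda(x)\le JR\le\Lambda(x)$. So Lemma~\ref{lm:perf} proves (i) when $R(x)\le R_0$, after $\eta$ is renamed. When $R(x)>R_0$, (i) is trivial once $K\sqrt{R_0}\log2>1$.

For (ii) we may assume $p<1$. Take $p_0\le R_0$ with $K\sqrt{p_0}<1$, and choose $x\in[\mu^*-g,\mu^*)$ with $R(x)=\min(p,p_0)g^2$. Then (b) holds with $y=\mu^*$, and no score lies in $[y-K\sqrt R,y)$. The last assertion of Lemma~\ref{lm:perf} applies.
\end{proof}

For example, if a fraction $p$ of the population has mean at least $x+g$, then $R(x)\ge pg^2$. Part (i) thus gives a guarantee for every quantile of the population and every accuracy at once.

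\subsection{Converse}

Consider an exponential family and a fixed interior point $\theta_0$ of $\K$. After an affine change of coordinates we have $\theta_0=0$, $A(0)=0$, $\nabla A(0)=0$ and $\nabla^2A(0)=I$. Then $\Delta=|\theta_1|(1+O(|\theta_1|))$. We write $\theta_1=re$ with $r>0$. The symbol $\avg_e$ denotes the uniform average over unit vectors $e$. In the signed case only $e=1$ is used.

The next lemma concerns a single sequence with distribution $F_\theta$. A randomized stopping time may use auxiliary randomness that is independent of the sequence and whose distribution does not depend on $\theta$.

\begin{lemma}[Kraft Inequality]\label{lm:kraft}
For every $\eta>0$ there are $u\ge1$ and $r_0>0$ such that every randomized stopping time $\tau$ satisfies
\[
\int_0^{r_0}\frac{\avg_e\P_{re}\big(\tau\ge u^2/r^2\big)}{r^2}\ d(\log r^2)\ \le\ \frac{1+\eta}{c}\ \E_0\tau .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:kraft}. \end{proof}

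The signal strengths therefore compete for one resource, as codeword lengths do in source coding. The rule of Lemmas~\ref{lm:index} and~\ref{lm:surv} shares this resource evenly and wastes none of it.

Fix $0<a<b<1$. Let $\Pi_N$ be the distribution of $\theta_1=re$ when $e$ is uniform and $\log r^2$ is independently uniform on $[-b\log N,-a\log N]$.

\begin{theorem}[Converse]\label{th:conv}
Fix $\zeta>0$. Let the prior probability be any measurable function $\epsilon=\epsilon(\theta_1)$ with values in $(0,N^{-\zeta}]$. Every procedure, even one that knows $\theta_0$ and the function $\epsilon(\cdot)$, satisfies
\[
\int\frac{-\log\PP_N}{N\epsilon\Delta^2}\ \Pi_N(d\theta_1)\ \le\ \frac{1+o(1)}{c\,(b-a)\log N}.
\]
The term $o(1)$ is uniform over the procedure and over $\epsilon(\cdot)$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:conv}. \end{proof}

A procedure can favor particular signal strengths. By Markov's inequality, however, it can exceed the right side by a factor $L$ only on a set of $\Pi_N$-measure at most $1/L$.

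\section{Cost of Universality}

\subsection{One Rare Event}

\begin{corollary}[Universal Reliability]\label{cor:minimax}
In every exponential family, signed or unsigned,
\[
\lim_{N\to\infty}\ \mathcal E_N\log N=\frac1c .
\]
\end{corollary}
\begin{proof}
Theorem~\ref{th:two} with $\Lambda_0=1/c$ gives the lower bound. For the upper bound, apply Theorem~\ref{th:conv} with $\epsilon=\log N/(N\Delta^2)$ and $\zeta=(1-b)/2$. These instances are admissible in \eqref{eq:E} for large $N$. Then let $a\to0$ and $b\to1$.
\end{proof}

The cost of the unknown direction thus grows like $\sqrt d\log N$, whereas the redundancy of universal coding grows like $d\log N$ \cite{Rissanen}. The next corollary answers the question of \cite{dH}, for procedures that are not given the gap.

\begin{corollary}[Infinite-Armed Bandits]\label{cor:bandit}
Consider the populations of Theorem~\ref{th:pop}(ii), with $\sigma^2=1/4$.
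\begin{enumerate}
\item[(i)] If $\kappa<4\sqrt{2\pi e}$, then for large $N$ one procedure has error probability at most $\exp\{-\kappa Npg^2/\log N\}$ whenever $p\le p_0(\kappa)$ and $Npg^2\ge\log N$.
\item[(ii)] If $\kappa>4\sqrt{2\pi e}$ and $k$ is fixed, then for large $N$ no procedure has error probability at most $N^k\exp\{-\kappa Npg^2/\log N\}$ on all these instances. This remains true if the procedure is told $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is Theorem~\ref{th:pop}(ii). For (ii), take Bernoulli distributions with means $1/2$ and $1/2+g$, so that $\Delta^2=4g^2$. Choose $a,b$ with $\kappa(b-a)>4\sqrt{2\pi e}$, and put $p=N^{-\zeta}$ with $\zeta<1-b$. By Theorem~\ref{th:conv}, some $g$ in the range of $\Pi_N$ satisfies
\[
-\log\PP_N\le(1+o(1))\,\frac{4\sqrt{2\pi e}}{b-a}\cdot\frac{Npg^2}{\log N}.
\]
On this range $Npg^2$ is at least a positive power of $N$, so the factor $N^k$ is negligible.
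\end{proof}

The factor $\log H$ in the bound of \cite{JHR} cannot be removed either. Suppose that a procedure has error probability at most $1/4$ and mean sample size at most $N/4$ on all instances with $\epsilon g^2=1/H$. Stopping it after $N$ samples gives error probability at most $1/2$. Theorem~\ref{th:conv} rules this out when $N$ is a small constant times $H\log H$.

\subsection{Many Rare Events}\label{sec:many}

Once one rare sequence has been found, it can be used to learn $F_1$. The logarithm is therefore an additive cost.

\begin{theorem}[Many Events]\label{th:many}
Fix a class $\C_B$ or $\C_\K$, and fix $\delta,\eta\in(0,1)$. There are $\Delta_0,N_0>0$ and a procedure, depending only on $(N,T,\delta,\eta)$ and the class, with $\PP_N\le\delta$ whenever $N\ge N_0$, $\epsilon\le(\log N)^{-2}$, $\Delta\le\Delta_0$ and
\begin{equation}\label{eq:many}
N\epsilon\Delta^2\ge(1+\eta)\big(2T+c\log N\,\log(1/\delta)\big).
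\end{equation}
Conversely, let $D$ be the Kullback--Leibler divergence $D(F_0\|F_1)$. Every procedure, even one that knows $\epsilon$, $F_0$ and $F_1$, satisfies
\begin{equation}\label{eq:known}
1-\PP_N\le\frac{N\epsilon D/T+\epsilon\log(1/\epsilon)}{(1-\epsilon)^2}.
\end{equation}
\end{theorem}
\begin{proof} See Appendix~\ref{app:many}. \end{proof}

Inequality \eqref{eq:known} is a hard-budget counterpart of the lower bound in \cite{MTN}. In an exponential family, $D\sim\Delta^2/2$ as $\Delta\to0$. So when $T/\log N\to\infty$, the threshold for reliable search is $N\epsilon\Delta^2=2T$, whether or not the model is known. When $T=o(\log N)$, condition \eqref{eq:many} is sharp in the worst case by Theorem~\ref{th:conv}, because a procedure that finds $T$ rare sequences also finds one.

\section{Conclusion}

Without knowledge of the model, the best error exponent of quick search under a hard budget is $N\epsilon\Delta^2/(c\log N)$. It is attained by refining on a harmonic schedule with an index built from an unbiased estimate of the squared signal. The results are asymptotic, and the lower-order terms may decay slowly. The converse concerns performance across signal strengths, so it does not bound the exponent at any single fixed instance. We have not determined the exact budget when $T$ is of the same order as $\log N$.

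\appendix

\section{Proof of Lemma \ref{lm:index}}\label{app:index}

Let $\mathcal G_t$ be the $\sigma$-field generated by the unordered sample $\{X_1,\dots,X_t\}$. We construct $I_t$ inductively so that $\P(I_t>x\mid\mathcal G_t)=f_t^x$.

Put $I_1=1$ and $\bar f_2^x=1$ for $x<1$. For $t\ge3$, let $\bar f^x_t$ be the right side of \eqref{eq:loo}. Set $f_t^1=\bar f_t^1=0$ and $\bar f_t^{0-}=1$. The sample $X_t$ is independent of the past. Given $\mathcal G_t$, each element of the unordered sample is equally likely to be the last. The induction hypothesis therefore gives $\P(I_{t-1}>x\mid\mathcal G_t)=\bar f^x_t$.

Write $I=I_{t-1}$, draw an independent uniform variable $U$, and put
\[
V=\bar f_t^{I}+U\big(\bar f_t^{I-}-\bar f_t^{I}\big),\qquad I_t=\min\{x\in[0,1]:f_t^x\le V\}.
\]
The variable $V$ is the randomized probability transform of $I$, so it is uniform given $\mathcal G_t$. Since $\{I_t>x\}=\{V<f_t^x\}$, the induction is complete. Finally, $f_t^{I}\le\bar f_t^{I}\le V$ shows that $I_t\le I_{t-1}$. \qed

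\section{Proof of Lemma \ref{lm:surv}}\label{app:surv}

Let $U_t(y)=\sum_{j\ne k}y_j\cdot y_k/(t(t-1))$. For $t\ge3$ it equals the average of the $U_{t-1}(y^{-j})$. In the unsigned case $f_t=U_t^+$, so \eqref{eq:loo} follows by convexity.

In the signed case suppose that $f_t(y)>0$, and let $S=\sum_jy_j$. Then $S>0$ and $S^2>\sum_jy_j^2$, so $S-y_j>0$ for every $j$. Hence $f_{t-1}(y^{-j})\ge U_{t-1}(y^{-j})$ for every $j$, and averaging gives \eqref{eq:loo}.

We have $f_2\le(y_1\cdot y_2)^+\le B^2$, and \eqref{eq:loo} then gives $f_t\le B^2$. The law of large numbers and bounded convergence give \eqref{eq:yield}.

For \eqref{eq:cost}, let $W_j=Y_j-\mu$, with sample mean $\bar W$. We have $\sum_j|Y_j|^2\ge\sum_j|W_j-\bar W|^2$. For $\alpha>0$ we also have $\|\sum_jY_j\|^2\le(1+\alpha)\|\sum_jW_j\|^2+(1+1/\alpha)t^2\|\mu\|^2$. Therefore
\[
f_t\le\frac{Q_t}{t-1}+2(1+1/\alpha)\|\mu\|^2,\qquad
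Q_t=\Big[(1+\alpha)\big\|\sqrt t\,\bar W\big\|^2-\frac1t\sum_j|W_j-\bar W|^2\Big]^+ .
\]
Consider any sequence of distributions with $|Y_j|\le B$ whose covariances converge to some $\Sigma$, and let $t\to\infty$ along it. By the Lindeberg theorem and the weak law, $Q_t$ converges in distribution to $[(1+\alpha)\|\Sigma^{1/2}Z\|^2-\tr\Sigma]^+$. Its second moment is bounded, so its mean converges too. The limit is at most $c(\Sigma)+\alpha B^2$.

The covariances lie in a compact set, so $\E Q_t\le c(\Sigma)+\alpha B^2+o(1)$ uniformly over all distributions. Taking $\alpha=\eta/(2B^2)$ proves \eqref{eq:cost}. \qed

\section{Proof of Lemma \ref{lm:perf}}\label{app:perf}

Put $\lambda=JR\ge\lambda_0$, and choose $\eta_1>0$ with $1+2\eta_1\le e^{\eta\lambda_0}$. We may regard each sequence as supplying separate, conditionally independent samples to the two actions. For the analysis, imagine that the indices of all $J$ sequences are computed forever. Call a sequence \emph{persistent} if the event in (b) occurs.

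\emph{Step 1: there are enough persistent sequences.} Their number is binomial with mean at least $\lambda$. By the Chernoff bound, it is at most $\beta\lambda$ with probability at most $e^{-\lambda(1-\beta+\beta\log\beta)}$. Fix $\beta\in(0,1)$ so small that this is at most $e^{-(1-\eta)\lambda}$.

\emph{Step 2: refinement keeps them for a long time.} Let $0<\alpha\le\eta\gamma/C_0$ and $t^*=\lfloor\alpha/R\rfloor$. We take $R_0\le\alpha/t_0$, so that $t^*\ge t_0$. Let $H_t$ be the number of the $J$ sequences with $I_t>x$. It is nonincreasing in $t$. By (a), for $t_0\le t\le t^*$ it is binomial with mean at most $(1+2\eta)\gamma J/t$. Hence
\[
\P\big(H_t>(1+3\eta)\gamma J/t\big)\le e^{-\kappa\gamma J/t},\qquad\kappa=\kappa(\eta)>0 .
\]
Apply this at those of the times $s_0=t_0$, $s_{k+1}=\lfloor(1+\eta/2)s_k\rfloor+1$ that are at most $t^*$. The total failure probability is at most
\[
\sum_{k\ge0}\exp\{-\kappa\gamma(1+\eta/2)^k\lambda/\alpha\}.
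\]
Fix $\alpha$ so small that this is at most $\eta_1e^{-\lambda}$ for all $\lambda\ge\lambda_0$.

Outside the failure event, monotonicity and $(1+3\eta)(1+\eta/2)\le1+4\eta$ give $H_t\le q_t$ for all $t_0\le t\le t^*$. By induction on $t$, no persistent sequence is then discarded up to time $t^*$.

Let $j^*\ge1$ be the least integer with $2^{j^*}\ge q_{t^*}$. Since $q_{t^*}\le4\gamma\lambda/\alpha$, we have $2^{j^*}\le A\lambda$ with $A=\max(2/\lambda_0,8\gamma/\alpha)$. The set $P_{j^*}$ is formed no later than $t^*$. Outside the failure events of Steps 1 and 2, it therefore contains at least $\beta_12^{j^*}$ sequences of score at least $y$, where $\beta_1=\min(\beta/A,1/2)$.

\emph{Step 3: detection preserves this proportion.} Take $R_0\le\eta\gamma/(4A)$ as well. For $j<j^*$ we then have $2^{j+3}\log N\le4AJR\log N\le\eta N$. So round $j$ is performed, $M_j\ge1$, and $2^jM_j\ge\eta\gamma J/16$.

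Put $\rho=K_1\sqrt R$. Call a sequence \emph{misjudged} in a round if its estimate differs from its score by more than $\rho$. Round $j$ involves at most $2^{j+2}$ sequences. By (c) and a union bound over subsets, the conditional probability that at least $\beta_12^j$ of them are misjudged is at most
\[
(4d)^{2^{j+2}}\exp\{-\beta_12^jM_j\rho^2/b_0\}\le\exp\Big\{4A\lambda\log(4d)-\frac{\beta_1\eta\gamma K_1^2}{16b_0}\,\lambda\Big\}.
\]
There are $j^*\le\log_2(A\lambda)$ such rounds. Fix $K_1$ so large that the sum of these bounds is at most $\eta_1e^{-\lambda}$ for all $\lambda\ge\lambda_0$.

Suppose that round $j$ starts with at least $\beta_12^{j+1}$ sequences of score at least $y'$, and that fewer than $\beta_12^j$ sequences are misjudged. We claim that $V_j$ contains at least $\beta_12^j$ sequences of score at least $y'-2\rho$. More than $\beta_12^j$ sequences have score at least $y'$ and are not misjudged. If they all belong to $V_j$, the claim holds. Otherwise $V_j$ has $2^j$ members, all with estimates at least $y'-\rho$. At least $(1-\beta_1)2^j\ge\beta_12^j$ of these are not misjudged, and the claim again holds.

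Apply the claim for $j=j^*-1,\dots,0$. The single member of $V_0$ has score at least $y-2\rho j^*\ge y-K\sqrt R\log(2+\lambda)$, for a suitable $K\ge2K_1$. If no score lies in $[y-K\sqrt R,y)$, then we may keep $y'=y$ in every round. The total failure probability is at most $e^{-(1-\eta)\lambda}+2\eta_1e^{-\lambda}\le e^{-(1-2\eta)\lambda}$. \qed

\section{Proof of Theorem \ref{th:two}}\label{app:two}

\emph{Reduction to bounded features.} In an exponential family, replace $\phi$ by $\phi'=\phi\one\{|\phi|\le L\}$. The fourth moments of $\phi$ are bounded on $\K$. So, as $L\to\infty$, the covariance of $\phi'$ tends to that of $\phi$ uniformly on $\K$. The derivative of $\theta\mapsto\E_\theta(\phi-\phi')$ is ${\rm Cov}_\theta(\phi-\phi',\phi)$, which tends to zero uniformly on $\K$. Strong convexity of $A$ on $\K$ bounds $|m_1-m_0|$ below by a constant times $|\theta_1-\theta_0|$.

For large $L$, the replacement therefore changes $\Delta$ by a factor in $[1-\eta,1+\eta]$. It preserves the sign in the signed case, and it puts all pairs in one class $\C_B$. It suffices to treat $\C_B$. There $|m_1-m_0|/B\le\Delta\le B|m_1-m_0|\le2B^2$. Below, $C$ and $\kappa$ denote positive constants that depend only on $(B,d,\eta)$.

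\emph{Standardization.} Take one sample from each of $\lfloor\eta N\rfloor$ sequences, which are not used again. Let $\hat m$ and $\hat\Sigma$ be the empirical mean and covariance of their features. If $\hat\Sigma\succeq B^{-2}I/2$ fails, output any sequence. Otherwise transform every later sample to
\[
Y=\hat\Sigma^{-1/2}(\phi(X)-\hat m),\qquad |Y|\le B_1:=3B^2 .
\]
The mixture $(1-\epsilon)F_0+\epsilon F_1$ has feature mean $m_0+\epsilon(m_1-m_0)$, and its feature covariance is within $C\epsilon$ of $\Sigma_0$. Fix a small $\xi=\xi(B,d,\eta)>0$. For small $\epsilon_0$, Hoeffding's inequality shows that the event
\[
\|\hat\Sigma-\Sigma_0\|_{\rm op}\le\xi,\qquad|\hat m-m_0|\le2\sqrt\epsilon\,|m_1-m_0|
\]
fails with probability at most $Ce^{-\kappa N\epsilon\Delta^2}=Ce^{-\kappa c\Lambda\log N}$.

Condition on an outcome in this event. Let $\mu_k$ be the mean of $Y$ under $F_k$, and let $\Sigma$ be its covariance under $F_0$. If $\xi$ and $\epsilon_0$ are small enough, then
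\[
|\mu_0|\le C\sqrt\epsilon\,\Delta,\qquad(1-\eta)\Delta\le\|\mu_1\|\le(1+\eta)\Delta,\qquad c(\Sigma)\le(1+\eta/4)c .
\]

\emph{Search.} Use the envelope $f^x_t=f_t(Y_1,\dots,Y_t)/B_1^2$, which does not depend on $x\in[0,1)$. The score of a sequence is $\|\E Y\|$, and its estimate is $\|\bar Y\|$. Run the procedure of Section~\ref{sec:proc} with $\gamma=c/B_1^2$. We apply Lemma~\ref{lm:perf} with
\[
x=0,\qquad y=\|\mu_1\|,\qquad R=\epsilon\|\mu_1\|^2/B_1^2 .
\]
By \eqref{eq:cost}, with tolerance $\eta c/4$, for $t\ge t_0$ we have
\[
B_1^2\,\P(I_t>0)\le\frac{c(\Sigma)+\epsilon B_1^2+\eta c/4}{t}+C\big(|\mu_0|^2+\epsilon\|\mu_1\|^2\big).
\]
This gives (a) for small $\epsilon_0$. Condition (b) follows from \eqref{eq:yield}. Condition (c) follows from Hoeffding's inequality in each coordinate. For small $\epsilon_0$ we also have $R\le R_0$, and the normal score is at most $C\sqrt\epsilon\,\Delta<y-K\sqrt R$.

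Finally, $JR\ge(1-8\eta)(1-\eta)^2\Lambda\ge\Lambda_0/2$ for large $N$. Hence
\[
\PP_N\le e^{-(1-12\eta)\Lambda}+Ce^{-\kappa c\Lambda\log N}\le e^{-(1-13\eta)\Lambda}
\]
for large $N$. Renaming $\eta$ completes the proof. \qed

\section{Proof of Lemma \ref{lm:kraft}}\label{app:kraft}

Assume that $0<\E_0\tau<\infty$, since otherwise there is nothing to prove. No constant or threshold below depends on $\tau$, except the time $s$ in Step 3. Put $Z_t=t^{-1/2}\sum_{j\le t}\phi(X_j)$, and define
\[
\langle g\rangle_t=\E_0[g(Z_t);\tau>t],\qquad D_tg(z)=(t+1)\,\E_0[g(Z_{t+1})\mid Z_t=z]-t\,g(z).
\]
Then $\sum_{t\ge1}\langle1\rangle_t\le\E_0\tau$. For $g\ge0$, the inclusion $\{\tau>t+1\}\subset\{\tau>t\}$ gives $(t+1)\langle g\rangle_{t+1}-t\langle g\rangle_t\le\langle D_tg\rangle_t$. Summing,
\begin{equation}\label{eq:tele}
-\sum_{t=s}^{s'}\langle D_tg\rangle_t\le s\langle g\rangle_s\qquad(s'\ge s).
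\end{equation}
We have $Z_{t+1}=\rho_tZ_t+\phi(X_{t+1})/\sqrt{t+1}$, where $\rho_t=\sqrt{t/(t+1)}$ and $\frac1{2(t+1)}\le1-\rho_t\le\frac1{t+1}$.

\emph{Step 1: exponential moments.} We show that for every $k>0$ there are $t_k$ and $C_k$ with
\begin{equation}\label{eq:ui}
\sum_{t\ge t_k}\langle e^{k|z|}\rangle_t\le C_k\,\E_0\tau .
\end{equation}
The function $e^{k|z|}$ is at most a sum of $2d$ functions $g(z)=e^{w\cdot z}$, so it suffices to treat one of these. Put $y=w\cdot z$. For large $t$ we have $A(w/\sqrt{t+1})\le C/(t+1)$, and so
\[
D_tg\le(t+1)e^{\rho_ty+C/(t+1)}-te^y .
\]
If $y\ge2(C+4)$ and $t\ge3$, this is at most $e^y[(t+1)e^{-4/(t+1)}-t]\le-e^y$. For smaller $y$, the mean value theorem bounds it by $e^y+(|y|+C)e^{C+\max(y,y/2)}$, which is bounded.

Thus $D_tg\le C'-g$ for all $t$ beyond some fixed $t_w$. By \eqref{eq:tele},
\[
\sum_{t\ge t_w}\langle g\rangle_t\le C'\E_0\tau+t_w\langle g\rangle_{t_w}.
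\]
The event $\{\tau>0\}$ is independent of the samples. Hence $\langle g\rangle_{t_w}\le\P(\tau>0)\,\E_0g(Z_{t_w})\le C''\E_0\tau$, which proves \eqref{eq:ui}.

\emph{Step 2: a test function.} Define
\[
\Psi(z)=e^{-u^2/2}\avg_e e^{u\,e\cdot z}\quad\text{(unsigned)},\qquad\Psi(z)=e^{-u^2/2}e^{uz^+}\quad\text{(signed)}.
\]
In both cases $\Psi(z)=\psi(\|z\|)$, where $\psi$ is smooth and nondecreasing on $(0,\infty)$ and $\psi(r)\le e^{ur-u^2/2}$. Take $u$ so large that $\psi\le1$ on $[0,\sqrt d+1]$.

Put $h(r)=r^2-d$ and $\omega(r)=r^{d-1}e^{-r^2/2}$. Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(\sqrt d,\infty)$, equal to $1$ on $[\sqrt d+\xi,L]$. Define
\[
\beta=\frac{\int\chi\psi h\,\omega\,dr}{\int\chi h\,\omega\,dr}.
\]
As $\xi\to0$ and $L\to\infty$, a Gaussian change of measure gives
\[
\beta\to\frac{\E[\Psi(Z)(\|Z\|^2-d)^+]}{c}=\frac{\E(\|Z+ue\|^2-d)^+}{c}\le\frac{u^2+d}{c}.
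\]
Fix $\xi\le1$ and $L$ such that $\beta\le(u^2+d)/c+1$ and $e^{-L}C_{u+1}\le1$. Put
\[
G(r)=\int_0^r(\beta-\psi)\chi h\,\omega,\qquad w(r)=\int_0^r\frac{2G}{h^2\omega},\qquad v(z)=h(\|z\|)\,w(\|z\|).
\]
The integrand of $G$ has total integral zero, and it changes sign only from positive to negative. So $G\ge0$, and $G$ has compact support in $(\sqrt d,\infty)$. It follows that $v$ is smooth and nonnegative, vanishes for $\|z\|\le\sqrt d$, and equals a constant times $|z|^2-d$ for large $\|z\|$. In particular, its second and third derivatives are bounded.

Let $\mathcal L=\frac12(\nabla^2-z\cdot\nabla)$, where $\nabla^2$ is the Laplacian. On functions of $r=\|z\|>0$ it acts as $\mathcal Lg=(\omega g')'/(2\omega)$, and $(\mathcal L+1)h=0$. Hence
\[
(\mathcal L+1)v=\frac{(\omega h^2w')'}{2\omega h}=(\beta-\psi)\chi .
\]
The features have mean zero, covariance $I$ and finite third moments under $F_0$. Taylor's formula therefore gives
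\begin{equation}\label{eq:ito}
D_tv(z)=(\beta-\Psi(z))\,\chi(\|z\|)+O\big(t^{-1/2}(1+|z|^3)\big).
\end{equation}

\emph{Step 3: summation.} By \eqref{eq:ui} we can choose $t'\ge\max(t_1,t_{u+1})$ so large that the remainder in \eqref{eq:ito} contributes at most $\E_0\tau$ in absolute value to $\sum_{t\ge t'}\langle D_tv\rangle_t$. Also by \eqref{eq:ui}, $\sum_{t\ge t'}\langle v\rangle_t\le C\,\E_0\tau$. Choose $t''$ with $\sum_{t=t'}^{t''}1/t>C$. Then some $s\in[t',t'']$ satisfies $s\langle v\rangle_s\le\E_0\tau$.

Now \eqref{eq:tele} and \eqref{eq:ito} give $\sum_{t\ge s}\langle\Psi\chi\rangle_t\le(\beta+2)\E_0\tau$. Moreover $\Psi(1-\chi)\le1+e^{-L}e^{(u+1)|z|}$, and this function contributes at most $2\E_0\tau$. Therefore
\begin{equation}\label{eq:psi}
\sum_{t\ge t''}\langle\Psi\rangle_t\le\Big(\frac{u^2+d}{c}+5\Big)\E_0\tau .
\end{equation}

\emph{Step 4: change of measure.} Substitute $\varsigma=u^2/r^2$, so that the measure $r^{-2}d(\log r^2)$ becomes $u^{-2}d\varsigma$. For $\varsigma\in(t,t+1]$,
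\[
\P_{re}(\tau\ge\varsigma)=\E_0\big[\exp\{r\sqrt t\;e\cdot Z_t-tA(re)\};\ \tau>t\big].
\]
Here $r\sqrt t\le u$, and $tA(re)\to u^2/2$ uniformly as $t\to\infty$. So the average of this probability over $e$ is at most $(1+\eta/3)\langle\Psi\rangle_t$ for large $t$. If $r_0$ is small enough, the integral in the lemma is thus at most $(1+\eta/3)u^{-2}\sum_{t\ge t''}\langle\Psi\rangle_t$. By \eqref{eq:psi}, the lemma follows when $u$ is large. \qed

\section{Proof of Theorem \ref{th:conv}}\label{app:conv}

Fix $\eta>0$, and take $u$ from Lemma~\ref{lm:kraft}. Extend the procedure so that it takes $\lceil u^2N^b\rceil$ further samples from its output. It now uses at most $N'=(1+o(1))N$ samples. By exchangeability we may assume that sequences are opened in order, so only $i\le N+1$ are involved.

Let $\tau_i$ be the number of samples taken from sequence $i$, and let $\P_0$ be the law under which all sequences are normal. With the other sequences normal and regarded as auxiliary randomness, $\tau_i$ is a randomized stopping time for sequence $i$. This stopping rule does not depend on $\theta_1$ or on the true value of $\epsilon$.

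Fix $\theta=\theta_1$ in the support of $\Pi_N$, and put $k=\lceil u^2/|\theta|^2\rceil$. Let $L_i(j)$ be the likelihood ratio of $F_\theta$ to $F_0$ for the first $j$ samples of sequence $i$. Put $\ell_i=L_i(\tau_i)\one\{\tau_i<k\}$.

The output receives at least $k$ samples. So the procedure errs whenever every rare sequence has $\tau_i<k$. Summing over the possible sets of rare sequences and changing measure gives
\[
\PP_N\ge\E_0\prod_i\big(1+\epsilon(\ell_i-1)\big).
\]
By Jensen's inequality and the bound $\log(1+y)\ge y-y^2$ for $y\ge-1/2$,
\begin{equation}\label{eq:jensen}
-\log\PP_N\le\epsilon\sum_i\pi_i(\theta)+\epsilon^2\sum_i\E_0(\ell_i-1)^2 .
\end{equation}
Here $\pi_i(\theta)=1-\E_0\ell_i$ is the probability that $\tau_i\ge u^2/|\theta|^2$ when sequence $i$ alone is rare.

We show that the last term of \eqref{eq:jensen} is negligible. Since $L_i$ is a martingale under $\P_0$,
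\[
\E_0(\ell_i-1)^2\le\P_0(\tau_i\ge k)+\big(e^{A(2\theta)-2A(\theta)}-1\big)\sum_{j<k}\E_0[L_i(j)^2;\ \tau_i>j].
\]
The first terms sum over $i$ to at most $N'/k=O(N|\theta|^2)$. The factor in parentheses is $O(|\theta|^2)$.

Put $p=8/\zeta$. For every $L\ge0$ we have $L^2\le N^{\zeta/2}+N^{-2}L^{2+p}$. For $j<k$,
\[
\E_0L_i(j)^{2+p}=\exp\big\{j[A((2+p)\theta)-(2+p)A(\theta)]\big\}=O(1),
\]
because $j|\theta|^2\le u^2$. There are $O(N^2)$ pairs $(i,j)$, and $\sum_{i,j}\P_0(\tau_i>j)\le N'$. Hence $\sum_i\E_0(\ell_i-1)^2=O(N^{1+\zeta/2}|\theta|^2)$. Since $\epsilon\le N^{-\zeta}$, \eqref{eq:jensen} becomes
\[
\frac{-\log\PP_N}{N\epsilon|\theta|^2}\le\frac1N\sum_i\frac{\pi_i(\theta)}{|\theta|^2}+O(N^{-\zeta/2}).
\]

Integrate this with respect to $\Pi_N$. For large $N$ the support of $\Pi_N$ lies in $\{|\theta|\le r_0\}$. Lemma~\ref{lm:kraft}, applied to each $\tau_i$, gives
\[
\sum_i\int\frac{\pi_i(\theta)}{|\theta|^2}\,\Pi_N(d\theta)\le\frac{(1+\eta)\sum_i\E_0\tau_i}{c(b-a)\log N}\le\frac{(1+\eta)N'}{c(b-a)\log N}.
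\]
Finally, $\Delta/|\theta|\to1$ uniformly on the support, and $\eta$ is arbitrary. \qed

\section{Proof of Theorem \ref{th:many}}\label{app:many}

\emph{Achievability.} As in Appendix~\ref{app:two}, it suffices to treat $\C_B$. All $o(1)$ terms are uniform as $N\to\infty$. Put
\[
a_1=c\log N\log(1/\delta),\qquad a_2=2T+\eta a_1/4,\qquad M=\lfloor N/\log N\rfloor .
\]
Split $N-2M$ samples into budgets $N_1$ and $N_2$ proportional to $a_1$ and $a_2$. By \eqref{eq:many}, $N_k\epsilon\Delta^2\ge(1+\eta/2)a_k$ for $k=1,2$ and large $N$. In particular $N_1\to\infty$. By Theorem~\ref{th:two}, the first $N_1$ samples produce a rare sequence, except with probability at most $\delta^{1+\eta/4}$. Suppose that they do.

Take one sample from each of $M$ new sequences, and use these to define $Y$ as in Appendix~\ref{app:two}. Take $M$ new samples from the rare sequence, and let $\hat v$ be their mean of $Y$. Put
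\[
Y'=\hat v\cdot Y/|\hat v|-|\hat v|/2,\qquad|Y'|\le B_2:=2B_1 .
\]
We have $M\Delta^2\ge a_1/(2\epsilon\log N)\to\infty$ and $\epsilon\to0$. By Chebyshev's inequality, the following hold with probability $1-o(1)$:
\begin{itemize}
\item $|\hat v|=(1+o(1))\Delta$;
\item under $F_0$, $Y'$ has mean $-(1+o(1))\Delta/2$ and variance $1+o(1)$;
\item under $F_1$, $Y'$ has mean $(1+o(1))\Delta/2$.
\end{itemize}
Condition on such an outcome.

Let $S_t=Y'_1+\dots+Y'_t$. By convexity, $f_t^x=S_t^+/(tB_2)$ is an envelope. Examine new sequences one at a time. Abandon a sequence as soon as its index is $0$. Accept it if its index is still positive after $M'=\lceil(\log N)^{3/2}/|\hat v|^2\rceil$ samples. Output the first $T$ accepted sequences, or an arbitrary set if the budget $N_2$ runs out first.

By Hoeffding's inequality, a normal sequence is accepted with probability at most $\P(S_{M'}>0)\le e^{-\kappa(\log N)^{3/2}}$. So with probability $1-o(1)$ no normal sequence is accepted. By Jensen's inequality, a rare sequence is accepted with probability at least $(1+o(1))\Delta/(2B_2)$.

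For a random walk with negative drift, Spitzer's identity \cite{Spitzer} and Kingman's bound \cite{Kingman} state that
\[
\sum_{t\ge1}\frac{\E S_t^+}{t}=\E\sup_{t\ge0}S_t\le\frac{{\rm Var}\,S_1}{2|\E S_1|}.
\]
A normal sequence therefore uses at most $2+(1+o(1))/(B_2\Delta)$ samples on average. A rare sequence uses on average at most $2+\sum_{t<M'}O(\Delta+t^{-1/2})=O((\log N)^{3/2}/\Delta)$ samples. Since $\epsilon\le(\log N)^{-2}$, the mean cost of a sequence is at most $(1+o(1))(1+2B_2\Delta)/(B_2\Delta)$.

Consider the first $\lceil(1+\eta/8)a_2B_2/(\epsilon\Delta)\rceil$ sequences. The number of accepted rare ones among them is binomial, with mean at least $(1+o(1))(1+\eta/8)a_2/2$. Since $a_2\ge2T$ and $a_2\to\infty$, this number is at least $T$ with probability $1-o(1)$.

If $\Delta_0$ is small, their total cost has mean at most $(1+\eta/4)a_2/(\epsilon\Delta^2)$. Its variance is at most $M'$ times its mean, and $M'=o(a_2/(\epsilon\Delta^2))$. So the cost is at most $N_2$ with probability $1-o(1)$. Altogether $\PP_N\le\delta^{1+\eta/4}+o(1)\le\delta$.

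\emph{Converse.} Assume that $D<\infty$. Let $p_{i,k}$ be the probability that sequence $i$ is output, given that it obeys ${\sf H}_k$. Let $n_i$ be its expected number of samples given ${\sf H}_0$. The divergence from the law of the history given ${\sf H}_0$ to its law given ${\sf H}_1$ is $Dn_i$. Apply the variational formula for the divergence to the function $\log\epsilon\cdot\one\{i\text{ is output}\}$. This gives
\[
Dn_i\ge p_{i,0}\log\epsilon-\log\big(1-(1-\epsilon)p_{i,1}\big)\ge(1-\epsilon)p_{i,1}-p_{i,0}\log(1/\epsilon).
\]
Now sum over $i$, using
\[
(1-\epsilon)\sum_in_i\le N,\qquad(1-\epsilon)\sum_ip_{i,0}\le T,\qquad T(1-\PP_N)\le\epsilon\sum_ip_{i,1}.
\]
The result is \eqref{eq:known}. \qed

{\small
\begin{thebibliography}{99}
\bibitem{TP} A.~Tajer and H.~V. Poor, ``Quick search for rare events,'' arXiv:1210.2406, 2012.
\bibitem{LPXG} L.~Lai, H.~V. Poor, Y.~Xin, and G.~Georgiadis, ``Quickest search over multiple sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
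\bibitem{MTN} M.~L. Malloy, G.~Tang, and R.~D. Nowak, ``The sample complexity of search over multiple populations,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{CK} K.~Chandrasekaran and R.~Karp, ``Finding a most biased coin with fewest flips,'' in \emph{Proc. COLT}, 2014.
\bibitem{NV} S.~Nitinawarat and V.~V. Veeravalli, ``Universal scheme for optimal search and stop,'' arXiv:1412.4870, 2014.
\bibitem{JHR} K.~Jamieson, D.~Haas, and B.~Recht, ``On the detection of mixture distributions with applications to the most biased coin problem,'' arXiv:1603.08037, 2016.
\bibitem{dH} R.~de Heide, J.~Cheshire, P.~M\'enard, and A.~Carpentier, ``Bandits with many optimal arms,'' in \emph{Proc. NeurIPS}, 2021.
\bibitem{Hyperband} L.~Li, K.~Jamieson, G.~DeSalvo, A.~Rostamizadeh, and A.~Talwalkar, ``Hyperband: A novel bandit-based approach to hyperparameter optimization,'' \emph{J. Mach. Learn. Res.}, vol.~18, 2018.
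\bibitem{KSJ} J.~Katz-Samuels and K.~Jamieson, ``The true sample complexity of identifying good arms,'' in \emph{Proc. AISTATS}, 2020.
\bibitem{Zhao} Y.~Zhao, C.~Stephens, C.~Szepesv\'ari, and K.-S. Jun, ``Revisiting simple regret: Fast rates for returning a good arm,'' in \emph{Proc. ICML}, 2023.
\bibitem{GS} X.-Y. Gong and M.~Sellke, ``Asymptotically optimal pure exploration for infinite-armed bandits,'' arXiv:2306.01995, 2023.
\bibitem{AKL} P.~M. Aronow, N.~Kallus, and P.~Lopatto, ``A positive resolution of the gap-entropy conjecture,'' arXiv:2609.10529, 2026.
\bibitem{ABM} J.-Y. Audibert, S.~Bubeck, and R.~Munos, ``Best arm identification in multi-armed bandits,'' in \emph{Proc. COLT}, 2010.
\bibitem{KKS} Z.~Karnin, T.~Koren, and O.~Somekh, ``Almost optimal exploration in multi-armed bandits,'' in \emph{Proc. ICML}, 2013.
\bibitem{NP} \c{S}.~Nacu and Y.~Peres, ``Fast simulation of new coins from old,'' \emph{Ann. Appl. Probab.}, vol.~15, 2005.
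\bibitem{LKPR} K.~{\L}atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos, and G.~O. Roberts, ``Simulating events of unknown probabilities via reverse time martingales,'' \emph{Random Struct. Algorithms}, vol.~38, 2011.
\bibitem{Breiman} L.~Breiman, ``First exit times from a square root boundary,'' in \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, 1967.
\bibitem{Shepp} L.~A. Shepp, ``A first passage problem for the Wiener process,'' \emph{Ann. Math. Statist.}, vol.~38, 1967.
\bibitem{LSZ} M.~Luby, A.~Sinclair, and D.~Zuckerman, ``Optimal speedup of Las Vegas algorithms,'' \emph{Inf. Process. Lett.}, vol.~47, 1993.
\bibitem{Rissanen} J.~Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.
\bibitem{Spitzer} F.~Spitzer, ``A combinatorial lemma and its application to probability theory,'' \emph{Trans. Amer. Math. Soc.}, vol.~82, 1956.
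\bibitem{Kingman} J.~F.~C. Kingman, ``Some inequalities for the queue GI/G/1,'' \emph{Biometrika}, vol.~49, 1962.
\end{thebibliography}
}

\end{document}
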